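\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newcommand{\R}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title{The minimum least eigenvalue of connected graphs\\ with prescribed order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In 2008, Bell, Cvetkovi\'c, Rowlinson and Simi\'c showed that a connected graph of given order and size with minimum least eigenvalue is either double nested or a join of two threshold graphs. Which of these exponentially many graphs are extremal was left open. For all sufficiently large orders and every size, we prove that the extremal graphs belong to a few explicit families with at most two free integer parameters. We also determine the minimum asymptotically at every edge density. The proof fixes the spectral parameter and optimizes walk generating functions by a Bellman recursion. It uses no computer calculation.
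\end{abstract}

\section{Introduction}

Let $\lambda(G)$ and $\rho(G)$ be the least and the largest eigenvalue of the adjacency matrix $A(G)$ of a simple graph $G$. A connected graph with $n$ vertices and $m$ edges is a \emph{minimizer} if no such graph has a smaller least eigenvalue. The problem of finding the minimizers is due to Bell, Cvetkovi\'c, Rowlinson and Simi\'c~\cite{B1,B2}. It is the counterpart, at the lower end of the spectrum, of the Brualdi--Solheid problem~\cite{BS}, which Stevanovi\'c~\cite{St} solved recently.

Bell et al.\ proved that a minimizer is bipartite or a join of two threshold graphs. Here a \emph{threshold graph} is built by successively adding isolated or dominating vertices~\cite{MP}. They also proved that a connected bipartite graph maximizing $\rho$ for its order and size is \emph{double nested}: the neighbourhoods in each part form a chain. The minimizers are known for $m=n$~\cite{FWG}, for $m=n+1$~\cite{PBA}, and for some further small values of $m-n$~\cite{PAS}. Petrovi\'c and Simi\'c~\cite{PS} solved the bipartite problem for $n\le m\le 2n-5$.

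For $e=\binom k2+t$ with $0\le t<k$, let $\R_e$ be $K_k$ together with, if $t>0$, one vertex adjacent to $t$ of its vertices. Let $\mathcal C_{h,g}$ be $\R_g$ padded with isolated vertices to order $h$. For $1\le g\le\binom h2$, let $s$ be the least integer with $g\le\binom s2+s(h-s)$. We define three more graphs of order $h$ and size $g$.
\begin{itemize}
\item $\mathcal S_{h,g}=K_{s-1}\vee[K_{1,r}\cup(h-s-r)K_1]$, where $r$ is determined by $g$.
\item $\mathcal S^\triangle_{h,g}$ is defined when $r=3$, by replacing $K_{1,3}$ with $K_3\cup K_1$.
\item $\mathcal B_{h,g}$ consists of $K_s$ and $h-s$ independent vertices, each of which, with at most one exception, is adjacent to all or to none of $K_s$.
\end{itemize}
Call a double nested graph \emph{elementary} if it arises from a complete bipartite graph by adding at most one vertex and then some pendant vertices with a common neighbour.

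\begin{Th}[Minimizers]\label{main}
There is $n_0$ such that the following holds for every minimizer $G$ with $n\ge n_0$ and $n-1\le m<\binom n2$.
\begin{enumerate}
\item[(i)] Let $m\le\lfloor n^2/4\rfloor$, and let $t\le n/2$ be the largest integer with $t(n-t)\le m$. Then $G$ is elementary, or $G$ is $K_{t,n-t}$ with the edges of a star inserted in the larger part.
\item[(ii)] Let $m>\lfloor n^2/4\rfloor$ and $f=\binom n2-m$. Then, for some $0\le g<f$ and $h=n-|V(\R_{f-g})|$,
\[
\overline G=\R_{f-g}\cup T,\qquad
T\in\{\mathcal C_{h,g},\ \mathcal S_{h,g},\ \mathcal S^\triangle_{h,g},\ \mathcal B_{h,g}\}.
\]
In this range the minimizers are also exactly the extremal graphs among all graphs, connected or not.
\end{enumerate}
\end{Th}

Thus the minimizers are found among $O(n^2)$ explicit graphs, each having an equitable partition with a bounded number of classes. We do not give a closed formula for the best integer parameters, and we have not computed $n_0$. The minimum itself has the following limit.

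\begin{Th}[The asymptotic minimum]\label{profile}
Let $G_n$ be minimizers with $2m/n^2\to p<1$. Then
\[
-\frac{\lambda(G_n)}n\longrightarrow
\begin{cases}
\sqrt{p/2},&p\le1/2,\\
\max\{\sqrt{(1-p)/2},\ \beta(p)\},&p>1/2.
\end{cases}
\]
Here $\beta(p)$ is the maximum of the largest real root of $x^3+kx^2-j(1-j)x-jkl$ over all $j,k,l\ge0$ with $j+k+l=1$ and $2j(1-j)+k^2=p$.
\end{Th}

Numerical evaluation, which no proof uses, indicates three regimes above $1/2$. The first term wins up to $p\approx0.858$. The second then wins, with $l>0$ up to $p=8/9$ and with $l=0$ afterwards.

\paragraph{Method and relation to earlier work.}
The main idea is that of~\cite{St}. One fixes the spectral parameter, maximizes a walk generating function along the construction of a threshold graph, and bounds it by the values of a clique and of a fractional complete-split graph. We apply this to one side of the complement of a minimizer. In the scaling limit the recursion has an explicit Bellman function, which yields both the bound and its equality cases. Edge exchanges, in the spirit of Rowlinson~\cite{Row} and of Ahlswede and Katona~\cite{AK}, then give the exact structure.

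From~\cite{St} we import one analytic result, Lemma~\ref{neg}. The count of $2\times2$ minors in Section~\ref{sparse} is related to the method of~\cite{BFP}. The three-block graphs behind $\beta(p)$ also occur in work on the spread~\cite{BRTU}. Weighted spreads, with no constraint on the size, are treated asymptotically in~\cite{WS}.

\begin{center}\small
\begin{tabular}{ll}
\hline
Step & Role\\ \hline
Splitting (Section~\ref{splitting}) & Separate the complement into two extremal threshold graphs\\
Dense cores (Section~\ref{dense}) & Identify a side that is close to a clique\\
Bellman function (Section~\ref{bellman}) & Find the limit shape of the other side\\
Split cores (Section~\ref{split}) & Identify a side that is close to a complete-split graph\\
Sparse range (Section~\ref{sparse}) & Treat $m\le\lfloor n^2/4\rfloor$\\ \hline
\end{tabular}
\end{center}

Asymptotic statements refer to a sequence with $n\to\infty$. We pass to subsequences freely, and error terms are uniform over the vertices.

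\section{Walk functions and exchanges}

Let $N_j(H)$ count the walks of length $j$ in $H$. For $\theta>\rho(H)$ put
\[
\Gamma_H=\one^\top(\theta I-A(H))^{-1}\one=\sum_{j\ge0}\frac{N_j(H)}{\theta^{j+1}},
\qquad b(H)=\frac1{1+\Gamma_H},\qquad W_H=\theta\Gamma_H-|V(H)|.
\]
We set $b(H)=0$ if $\rho(H)=\theta$. The graph without vertices has $b=1$.

\begin{Lemma}[Bellman recursion; cf.~{\cite[Theorem 5]{St}}]\label{rec}
As long as the spectral radii are at most $\theta$,
\[
b(H\cup K_1)=\frac{b(H)}{1+b(H)/\theta},\qquad b(K_1\vee H)=b(H)-\frac1{\theta+1}.
\]
\end{Lemma}
\begin{proof}
An isolated vertex adds $1/\theta$ to $\Gamma_H$. A dominating vertex has Schur complement $\theta-\Gamma_H$, and it adds $(1+\Gamma_H)^2/(\theta-\Gamma_H)$.
\end{proof}

\begin{Lemma}[{\cite[Lemma 8]{St}}]\label{neg}
Let $D$ have $d$ edges, and let $\beta\ge d$ and $\beta>1$. Then $\beta I+A(D)$ is positive definite, and $\alpha_D=\one^\top(\beta I+A(D))^{-1}\one$ satisfies
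\[
\beta\alpha_D\le|V(D)|-L(d),\qquad L(d)=\frac{d(2\beta-d-1)}{\beta^2-d}=1-\frac{(\beta-d)^2}{\beta^2-d}.
\]
Equality holds exactly when $d=0$ or the edges of $D$ form a star.
\end{Lemma}

By the Cauchy--Schwarz inequality,
\begin{equation}\label{var}
\min\{w^\top(\beta I+A(D))w:\ \one^\top w=S\}=S^2/\alpha_D .
\end{equation}

\begin{Lemma}[Sparse cores]\label{star}
Let $\theta\to\infty$, and let $H$ be a threshold graph with $1\le e=O(\theta)$ edges that form neither a star nor a triangle. Then eventually $W_H<W_{K_{1,e}}$.
\end{Lemma}
\begin{proof}
Isolated vertices do not affect $W_H$, so let $H=K_1\vee H'$. Here $H'$ has $d\ge3$ vertices and $e'=e-d\ge1$ edges. Write $W'=W_{H'}$. Lemma~\ref{rec} gives $W_H=\Phi(d+W')-d-1$ and $W_{K_{1,e}}=\Phi(e)-e-1$, where
\[
\Phi(s)=\frac{\theta(\theta+1)(\theta+s)}{\theta^2-s}-\theta,\qquad
\Phi'(s)\ge1+\frac2\theta+\frac{1+2s}{\theta^2}\quad(0\le s<\theta^2).
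\]
We have $N_j(H')\le\rho(H')^{j-2}N_2(H')$ and $\rho(H')=o(\theta)$. Hence $\theta^2W'=2\theta e'+(1+o(1))N_2(H')$. Also $N_2(H')\le e'\min\{e'+1,2d\}$, so $W'=o(e')$. Therefore
\begin{align*}
\theta^2(W_{K_{1,e}}-W_H)&\ge(e'-W')(2\theta+1+e+d+W')-\theta^2W'\\
&=e'(e+d-3)-N_2(H')-o(ee')\\
&\ge e'\bigl(\max\{2d-4,\ e-d-3\}-o(e)\bigr).
\end{align*}
The maximum is at least $e/12$, because $d\ge3$.
\end{proof}

\begin{Lemma}[Exchange inequality]\label{exch}
Let $M$ be symmetric with largest eigenvalue $\theta>0$ and eigenvector $z$. Let $E$ be symmetric, and suppose that the eigenvalues of $M+E$ are at most $\theta$. Then $z^\top Ez\le0$, with equality only if $Ez=0$. If the principal submatrix of $M+E$ on a set $X$ has no eigenvalue below $-\chi$, then
\begin{equation}\label{ex}
z^\top Ez+\frac1\theta\Bigl(1-\frac\chi\theta\Bigr)\sum_{v\in X}(Ez)_v^2\le0 .
\end{equation}
\end{Lemma}
\begin{proof}
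Evaluate the negative semidefinite form $M+E-\theta I$ at $z$, and then at $z+y$, where $y=Ez/\theta$ on $X$ and $y=0$ elsewhere.
\end{proof}

Call $H$ \emph{$\omega$-extremal}, where $\omega\ge-1$, if it maximizes the largest eigenvalue of $A(H)+\omega J$ among graphs of its order and size. The \emph{weight} of a pair $uv$ is $z_uz_v$. When edges are moved, $z^\top Ez$ is twice the weight added minus twice the weight deleted. We may always take $\chi=2|X|$, so the factor $1-\chi/\theta$ is $1-o(1)$ when $|X|=o(\theta)$. If $\omega\ge0$ and $X$ is independent in the new graph, we may take $\chi=0$.

\begin{Lemma}[Three classes]\label{three}
Let $\omega\ge0$, and let $A(H)+\omega J$ have a positive eigenvector for its largest eigenvalue $\theta$. Let $I_1,I_2,I_3$ be classes of vertices, with independent union, having common neighbourhoods $U_1\subsetneq U_2\subsetneq U_3$. Suppose that nonzero integers $\delta_i$ satisfy $|\delta_i|\le|I_i|$ and $\sum\delta_i=\sum\delta_i|U_i|=0$. Let $H^\pm$ arise by changing the class sizes to $|I_i|\pm\delta_i$. Then $H^\pm$ have the order and size of $H$, and for one of them the largest eigenvalue exceeds $\theta$.
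\end{Lemma}
\begin{proof}
The eigenvector is constant on each class. Give the vertices of $H^\pm$ the entries of their classes. The form $A-\theta I$ is affine in the class sizes, and the form $\omega J$ is convex in them. So the two values of $A+\omega J-\theta I$ have nonnegative sum. If neither eigenvalue exceeds $\theta$, both values vanish, the vector $\omega Jz$ is unchanged, and the new vectors are eigenvectors for $\theta$. But the eigenvalue equation at a vertex of $U_3\setminus U_2$ has changed by a nonzero amount.
\end{proof}

The next lemma is essentially in~\cite{B1}. We prove it in the form we need.

\begin{Lemma}[Joins]\label{join}
Let $G$ be a nonbipartite graph that minimizes $\lambda$ among the connected graphs, or among all graphs, of its order and size. Let $z$ be an eigenvector for $\lambda(G)$. Then any two vertices whose entries have different signs in $\{+,0,-\}$ are adjacent.
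\end{Lemma}
\begin{proof}
An odd cycle contains an edge $uv$ with $z_uz_v\ge0$, and moving an edge of a cycle preserves connectedness. By Lemma~\ref{exch} for $-A(G)$, there is no nonedge of negative weight.

Suppose that $ij$ is a nonedge with $z_i=0\ne z_j$. Moving $uv$ to $ij$ must give $Ez=0$, so $u=i$ and $z_v=z_j$ after relabelling. The eigenvalue equation at $i$ provides a neighbour $v'$ of $i$ with $z_{v'}z_v<0$. Then $iv'$ lies in the triangle $ivv'$. Moving it to $ij$ gives $z^\top Ez=0$ and $Ez\neq0$, a contradiction.
\end{proof}

\section{Splitting the complement}\label{splitting}

In Sections~\ref{splitting}--\ref{split}, let $m>\lfloor n^2/4\rfloor$, and let $G$ minimize $\lambda$ among \emph{all} graphs of order $n$ and size $m$. Then $G$ is nonbipartite, so it is connected by Lemma~\ref{join}. Its complement $F$ has $f$ edges. Since $A(F)-J=-I-A(G)$, the graph $F$ is $(-1)$-extremal, with eigenvalue $\theta=-1-\lambda(G)\le\rho(F)\le\sqrt{2f}$.

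For any vector, at most $\lfloor n^2/4\rfloor$ pairs have negative weight. A graph with fewer than $f$ edges can therefore be completed to $f$ edges without decreasing a given Rayleigh quotient. So $\theta$ bounds the largest eigenvalue of $A(F')-J$ for every $F'$ of order $n$ with \emph{at most} $f$ edges. Test two cliques of order $\lfloor\sqrt f\rfloor$, and then one clique of order $j=\lfloor\sqrt{2f}\rfloor$, with vectors of sum zero. This gives
\begin{equation}\label{tests}
\theta\ge\sqrt f-2,\qquad \theta\ge(j-1)(1-j/n).
\end{equation}
We assume from now on that $f\to\infty$, so $\theta\to\infty$.

Choose the eigenvector $z$ with $S=\one^\top z\ge0$. Let $F_+$ and $F_-$ be induced in $F$ by the vertices with $z_v>0$ and with $z_v\le0$. Write $z=(y,-x)$ accordingly, and put $c=S/\one^\top y\in[0,1)$. Let $F_-$ have $h$ vertices and $g$ edges.

\begin{Prop}[Two extremal sides]\label{sides}
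We have $F=F_+\cup F_-$. Both sides are threshold graphs, $F_+$ has no isolated vertex, and vertices with zero entry are isolated. The graph $F_+$ is $(-c)$-extremal and $F_-$ is $\frac c{1-c}$-extremal, both with eigenvalue $\theta$, and with eigenvectors $y$ and $x$. Moreover, $b(F_-)=c$. If $c>0$, then every graph $H$ with $h$ vertices and $g$ edges has $\rho(H)<\theta$ and $\Gamma_H\le\Gamma_{F_-}$.
\end{Prop}
\begin{proof}
By Lemma~\ref{join}, edges of $F$ join vertices of equal sign. An edge between two zero entries could be moved to a pair with one nonzero entry, contrary to Lemma~\ref{exch}. If $i,j$ lie on one side and $|z_i|\ge|z_j|$, the same lemma forbids an edge $jk$ with $ik$ a nonedge. Hence the neighbourhoods are nested, and both sides are threshold.

The eigenvalue equations are
\[
A(F_+)y=\theta y+S\one,\qquad \theta x=A(F_-)x+S\one .
\]
They show that $F_+$ has no isolated vertex and that $y$ and $x$ are eigenvectors as stated. For arbitrary graphs $H_\pm$ and vectors $y',x'$, and any $c\in[0,1)$, the form $A(H_+\cup H_-)-J-\theta I$ at $(y',-x')$ equals
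\begin{equation}\label{identity}
y'^\top(A(H_+)-cJ-\theta I)y'+x'^\top\Bigl(A(H_-)+\frac{c}{1-c}J-\theta I\Bigr)x'
-\frac{\bigl((1-c)\one^\top y'-\one^\top x'\bigr)^2}{1-c}.
\end{equation}
Replace one side and its vector, and rescale the eigenvector on the other side so that the last term vanishes. This proves both extremality claims.

If $c=0$, then $\rho(F_-)=\theta$. If $c>0$, the matrix $\theta I-A(H)-\frac c{1-c}J$ is positive semidefinite, which implies $\rho(H)<\theta$ and $\Gamma_H\le(1-c)/c$. For $H=F_-$ equality holds, since $\one^\top x=S\,\Gamma_{F_-}$.
\end{proof}

Both maps in Lemma~\ref{rec} are strictly increasing. Thus, when $c>0$, \emph{every initial segment of the construction of $F_-$ maximizes $\Gamma$ for its order and size}. We call this the Bellman principle.

\section{Dense cores}\label{dense}

\begin{Lemma}[Cores close to a clique]\label{clique}
Let $H$ be an $\omega$-extremal threshold graph with eigenvalue $\theta\to\infty$, whose eigenvector $x\ge0$ is positive on nonisolated vertices. Let $K$ consist of the first vertex $v_0$ and the vertices added as dominating. Suppose that $l=|K|$ satisfies $(1-o(1))\theta\le l=O(\theta)$, and that $o(\theta^2)$ edges leave $K$. If $\omega>0$, suppose also that $|V(H)|=O(\theta)$. Then eventually $H$ is some $\R_e$ together with isolated vertices.
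\end{Lemma}
\begin{proof}
Let $v_1,\dots,v_r$ be the nonisolated vertices outside $K$, with degrees $l>d_1\ge\dots\ge d_r$. We must exclude $r\ge2$. Normalize $x_{v_0}=1$, and put $s_0=\omega\one^\top x$ and $\Delta=\theta^{-1}\sum_ix_{v_i}$.

Subtracting eigenvalue equations shows that the entries on $K$ lie in $[1,1+\Delta]$ and that $1\ge x_{v_1}\ge\dots\ge x_{v_r}$. The equation at $v_0$ gives $s_0\le\theta+1-l\le o(\theta)$. Summing the inequalities $\theta x_{v_i}\le s_0+d_i(1+\Delta)$ gives $\Delta\le o(1)(1+\Delta)$. Hence $\Delta=o(1)$.

Move $t=\min\{l-d_1,\ d_2+\dots+d_r\}$ edges from $v_2,\dots,v_r$ to pairs between $v_1$ and $K$. By \eqref{ex} with $X=\{v_1\}$,
\[
(1-o(1))\,t/\theta\le2x_{v_2}\Delta .
\]
In particular $t=o(\theta)$. If $t=d_2+\dots+d_r$, then $\Delta\le r/\theta\le2t/\theta$ and $x_{v_2}=o(1)$, contradicting this inequality. So $d_1=l-o(\theta)$. Moving one edge from $v_r$ to $v_1$ shows that $x_{v_1}\le(1+\Delta)x_{v_r}$, so also $d_r=l-o(\theta)$. Thus $r=o(\theta)$, and all nonisolated vertices have entries $1+o(1)$.

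Let $D$ be the complement of $H$ on its nonisolated vertices. Its maximum degree is $o(\theta)$, and it contains the triangle $v_0v_1v_2$. If $D$ has at least $\theta/2$ edges, delete $\lfloor\theta/4\rfloor$ edges at $v_0$ and add as many edges of $D$ that avoid $v_0$. For $X=\{v_0\}$ the left side of \eqref{ex} is $\theta/16+o(\theta)$, a contradiction.

Otherwise replace $D$ by a star of the same size on the same vertex set. On this set $A(H)-\theta I=J-(\beta I+A(D))$, with $\beta=\theta+1$. By Lemma~\ref{neg} and \eqref{var}, we can change $x$ there, keeping its sum, so that the form $A+\omega J-\theta I$ becomes positive. This contradicts extremality.
\end{proof}

\begin{Cor}\label{plus}
Eventually $F_+=\R_{f-g}$. Moreover, $(1-c)\sqrt{2(f-g)}=\theta+O(1)$.
\end{Cor}
\begin{proof}
Write $e=f-g$ and $\rho=\rho(F_+)$. Since $y^\top A(F_+)y\le(\one^\top y)^2$, we have $\theta\le(1-c)\rho\le(1-c)\sqrt{2e}$. Testing a clique of order $\lfloor\sqrt{2e}\rfloor$ gives $\theta\ge(1-c)\sqrt{2e}-2$. Hence $\rho=(1+o(1))\sqrt{2e}$, and $\theta\le\rho=O(\theta)$ by \eqref{tests}.

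Let $K$ and $l$ be as in Lemma~\ref{clique}. The clique has spectral radius less than $l$, and the remaining bipartite graph has spectral radius at most $(e-\binom l2)^{1/2}$. The corresponding $2\times2$ block bound gives $\rho^2-l\rho\le e-\binom l2$. Thus $(\rho-l)^2\le2e-\rho^2+l=o(\theta^2)$, and Lemma~\ref{clique} applies.
\end{proof}

\begin{Prop}[Very dense graphs]\label{verydense}
If $\theta=o(n)$, then eventually $g=0$, or the edges of $F_-$ form a star or a triangle.
\end{Prop}
\begin{proof}
By \eqref{tests} and Corollary~\ref{plus}, $\theta=(1+o(1))\sqrt{2f}$ and $g=o(\theta^2)$. Thus $\rho(F_-)=o(\theta)$, $c>0$ and $h=n-o(n)$. The clique of $F_+$ has $l=(1+o(1))\theta$ vertices, and we normalize their entries to be $1+o(1)$. Then $\one^\top x=O(\theta)$ and $S=\one^\top x/\Gamma_{F_-}=O(\theta^2/h)$. Using $N_j\le2gh\,\rho(F_-)^{j-2}$ for $j\ge2$, we get
\[
x^\top A(F_-)x=S^2\sum_{j\ge1}\frac{jN_j(F_-)}{\theta^{j+1}}=O(g\theta/h).
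\]
So the average weight of an edge of $F_-$ is $o(1)$.

Suppose that $g\ge l$. Delete the $l$ lightest edges of $F_-$, and join a vertex $v$ of $F_-$ with $x_v=O(\theta/h)$ to the clique. For $F$ and $X=\{v\}$, the left side of \eqref{ex} is at least $(1-o(1))\theta$, which is impossible. Hence $g<l$, and a star with $g$ edges fits on $h$ vertices. Now apply Proposition~\ref{sides} and Lemma~\ref{star}.
\end{proof}

\section{A Bellman function for the limit shape}\label{bellman}

Measure the construction of a threshold graph in units of $\theta$ vertices, and let $u(t)\in[0,1]$ be the density of dominating vertices at time $t$. The limit of the recursion in Lemma~\ref{rec}, and the limit of twice the size divided by $\theta^2$, are
\begin{equation}\label{ode}
b'=-u-(1-u)b^2,\quad b(0)=1,\qquad\qquad \varphi(u)=\int_0^\tau2t\,u(t)\,dt .
\end{equation}
We call $u$ a \emph{control} and $\varphi(u)$ its cost. We only consider measurable controls with $b\ge0$, and we identify controls that agree almost everywhere.

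\begin{Lemma}[Optimal controls]\label{control}
Fix $\tau>0$. For an attainable value $b(\tau)>0$, a control of least cost exists. Every such control is either $1_{[0,\ell]}$ with $0<\ell<1$, or $1_{[\kappa,\tau]}$ with $\sigma=\tau-\kappa\ge0$ satisfying
\begin{equation}\label{sigma}
2\sigma(1+\kappa)^2<\kappa .
\end{equation}
If $b(\tau)=0$, then $\varphi(u)\ge1$, with equality only for $u=1_{[0,1]}$.
\end{Lemma}
\begin{proof}
While $b>0$, put $w=1/b-1-t$ and $\bar w=t-1+b$. Then
\[
w'=u(b^{-2}-1),\qquad \bar w'=(1-u)(1-b^2),\qquad (1+t+w)(1-t+\bar w)=1 .
\]
Define $\ell(t)\in[0,1)$ and $\kappa(t)\ge0$ by $w=\ell^2/(1-\ell)$ and $\bar w=\kappa^2/(1+\kappa)$. With $\zeta=t-\ell$ and $\sigma=t-\kappa$, we have
\[
\frac1b=\frac1{1-\ell}+\zeta,\qquad b=\frac1{1+\kappa}-\sigma .
\]
Since $1-t\le b\le1/(1+t)$, both $\zeta$ and $\sigma$ are nonnegative. Moreover, $\zeta=0$ only if $u=1$ on $[0,t]$, and $\sigma=0$ only if $u=0$ on $[0,t]$. The controls $1_{[0,\ell]}$ and $1_{[\kappa,t]}$ both reach $b(t)$, at costs $\ell^2$ and $t^2-\kappa^2$.

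Let $V=\ell^2$ where $w\ge\bar w$, and $V=t^2-\kappa^2$ where $w\le\bar w$. These definitions agree when $w=\bar w$. Indeed, $\ell$ and $-\kappa$ are then the roots of $X^2+wX-w$, so $\ell^2+\kappa^2=w^2+2w=t^2$. Hence $V$ is locally Lipschitz. Differentiation gives
\begin{equation}\label{defect}
2tu-(\ell^2)'=\frac{2u\,\zeta\,[\ell-\zeta(1-\ell)^2]}{2-\ell},\qquad
2tu-(t^2-\kappa^2)'=\frac{2(1-u)\,\sigma\,[\kappa-\sigma(1+\kappa)^2]}{2+\kappa}.
\end{equation}
Let $t>0$. If $w\ge\bar w$, then $t^2\le w^2+2w=\ell^2+\ell^2/(1-\ell)^2$. So $\zeta<\ell/(1-\ell)$, and the first bracket is positive. If $\bar w\ge w$, then $t^2\le\bar w^2+2\bar w=\kappa^2+\kappa^2/(1+\kappa)^2$. This gives \eqref{sigma}, and the second bracket is positive. Therefore $\varphi(u)\ge V(\tau)$, and this value is attained.

Suppose that equality holds. Let $t_0$ be the largest time up to which $u$ is identically $0$ or identically $1$. If $t_0=\tau$, we are done. On $(t_0,\tau)$ both $\zeta$ and $\sigma$ are positive. By \eqref{defect}, almost everywhere there, $w\ge\bar w$ forces $u=0$ and $w\le\bar w$ forces $u=1$. Thus $w\ne\bar w$ almost everywhere, and $|w-\bar w|$ strictly decreases on $[t_0,\tau]$. It follows that $t_0>0$ and that $w-\bar w$ has constant sign on $(t_0,\tau)$. So $u$ switches exactly once. If it switches to $1$, then $\bar w\ge w$ at $\tau$, and \eqref{sigma} holds.

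Finally, as $t$ approaches the first zero of $b$, we have $w\to\infty$ and $V=\ell^2\to1$. The bound and the equality case just proved give the last assertion.
\end{proof}

Suppose now that $n/\theta\to\nu<\infty$. We may assume that $|V(F_+)|/\theta\to\gamma$ and $h/\theta\to\tau=\nu-\gamma$. Here $\tau>0$, because $|V(F_+)|\le\sqrt{2f}+2\le n/\sqrt2+2$. We may also assume that the rescaled indicator functions of the dominating vertices of $F_-$ converge weakly to a control $u$. By Lemma~\ref{rec} and the Arzel\`a--Ascoli theorem, the values of $b$ along the construction converge to the solution of \eqref{ode}. Write $b_*=b(\tau)=\lim c$. Corollary~\ref{plus} and \eqref{tests} give
\begin{equation}\label{limits}
\gamma=\frac1{1-b_*},\qquad \lim\frac{2f}{\theta^2}=\gamma^2+\varphi(u)\le2 .
\end{equation}

\begin{Prop}[Limit shapes]\label{shape}
One of the following holds.
\begin{enumerate}
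\item[(a)] $b_*=0$, $f/\theta^2\to1$, and eventually $F_-=\mathcal C_{h,g}$.
\item[(b)] $b_*>0$ and $u=1_{[\kappa,\kappa+\sigma]}$, where $\kappa+\sigma=\tau$, $\kappa>5/4$, and \eqref{sigma} holds.
\end{enumerate}
\end{Prop}
\begin{proof}
If $b_*=0$, then \eqref{limits} and Lemma~\ref{control} give $u=1_{[0,1]}$. Lemma~\ref{clique} then yields (a).

Let $b_*>0$. Then $u$ has least cost. Otherwise a graph on $h$ vertices following a cheaper control has $\Gamma=\Gamma_{F_-}+o(1)$, with a positive multiple of $\theta^2$ edges to spare. Each added edge raises $\Gamma$ by at least $2/\theta^2$, contrary to Proposition~\ref{sides}.

Suppose that $u=1_{[0,\ell]}$ with $0<\ell<1$. Since $1/b_*=1+\tau+\ell^2/(1-\ell)$, the first equation in \eqref{limits} becomes
\[
\Sigma(\gamma,\ell):=\frac{\gamma^2}{\gamma-1}-\frac{\ell^2}{1-\ell}=1+\nu .
\]
Put $P=1/(\gamma-1)$ and $Q=1/(1-\ell)$. If $P\le Q+1$, then
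\[
\gamma^2+\ell^2\ge\Bigl(1+\frac1{Q+1}\Bigr)^2+\Bigl(1-\frac1Q\Bigr)^2=2+\Bigl(\frac1Q-\frac1{Q+1}\Bigr)^2>2 .
\]
Hence $P>Q+1$. The derivatives of $\Sigma$ with respect to $\gamma^2$ and $\ell^2$ are $-P(P-1)/2$ and $-Q(Q+1)/2$. So slightly increasing $\gamma$ and decreasing $\ell$ gives $\gamma',\ell'$ with
\[
\gamma'^2+\ell'^2<\gamma^2+\ell^2,\qquad\gamma'+\ell'<\nu,\qquad\Sigma(\gamma',\ell')<1+\nu .
\]
Let $H_+$ be a clique of order $\lfloor\gamma'\theta\rfloor$. On the remaining vertices let $H_-$ be a clique of order $\lfloor\ell'\theta\rfloor$ with isolated vertices. The last inequality says that $(1-b(H_-))\gamma'$ has limit greater than $1$. Use \eqref{identity} with $b(H_-)$ in place of $c$, with $y'=\one$, and with $x'$ a suitable multiple of $(\theta I-A(H_-))^{-1}\one$. It shows that $H_+\cup H_-$ has eigenvalue greater than $\theta$, although it has fewer than $f$ edges. This is a contradiction.

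Thus $u=1_{[\kappa,\tau]}$ and \eqref{sigma} holds. With $a=1+\kappa$, we get
\[
\frac{a+1}{2a^2}<\frac1a-\sigma=b_*\le1-\frac1{\sqrt2}.
\]
This forces $a>9/4$.
\end{proof}

\section{Split cores}\label{split}

\begin{Prop}\label{hubs}
In case (b) of Proposition~\ref{shape}, eventually $F_-$ is edgeless or is one of $\mathcal S_{h,g}$, $\mathcal S^\triangle_{h,g}$, $\mathcal B_{h,g}$.
\end{Prop}
\begin{proof}
Regard the first vertex as added isolated. Call the vertices added as dominating \emph{hubs}, and number them $1,\dots,s$ in order of addition. The other vertices form an independent set $I$ of size $k$. Then $k/\theta\to\kappa$ and $s/\theta\to\sigma$. Let hub $i$ have $u_i$ neighbours in $I$, so that $1\le u_1\le\dots\le u_s\le k$. A vertex $v\in I$ has \emph{deficiency} $c_v$ if it misses exactly the hubs $1,\dots,c_v$. We may assume $s\ge2$.

Normalize $x$ to be $1$ on the vertices of deficiency zero. Subtracting eigenvalue equations gives
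\begin{equation}\label{diff}
\theta(1-x_v)=\sum_{i\le c_v}x_i,\qquad
(\theta+1)(x_i-1)=\sum_{v\in N(i)\cap I}x_v-1 .
\end{equation}
In particular $x_v\le1$ on $I$. For each fixed $\delta>0$, only $o(\theta)$ hubs have $u_i\le(\kappa-\delta)\theta$, and only $o(\theta)$ vertices have $c_v\ge\delta\theta$. With $a=1+\kappa$, it follows that
\[
x_i=1+u_i/\theta+o(1),\qquad x_v=1-ac_v/\theta+o(1).
\]
Note that $a^2>5$. By \eqref{sigma}, a nonedge between $I$ and a hub with $u_i=k-o(\theta)$ has weight at least
\begin{equation}\label{heavy}
a(1-\sigma a)-o(1),\qquad\text{where}\quad a(1-\sigma a)>1+\kappa/2>1+\sigma .
\end{equation}

\emph{Step 1: either $F_-=\mathcal S^\triangle_{h,g}$ or $u_2=k-o(\theta)$.}
Suppose that $\lim u_2/\theta<\kappa-\delta$, where $0<\delta<1/4$. Let $i\ge2$ be the last hub with $u_i\le(\kappa-\delta)\theta$. Delete $t=\min\{u_1,\lfloor\delta\theta/2\rfloor\}$ edges between hub $1$ and $I$, and join hub $i$ to the next $t$ vertices of $I$. By \eqref{ex} with $X=\{i\}$, we have $2(u_i-u_1)+t\le o(\theta)$. Hence $u_i=o(\theta)$.

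The initial segment $H$ ending with hub $i$ thus has $o(\theta)$ vertices, all with entries $1+o(1)$. If $H$ has at least $\theta$ edges, move $\lfloor\theta/2\rfloor$ of those avoiding $i$ to pairs between $i$ and the next vertices of $I$. The left side of \eqref{ex} is then $\theta/4+o(\theta)$, which is impossible. So $H$ has fewer than $\theta$ edges. More than $\theta$ vertices are added before any further hub. By the Bellman principle and Lemma~\ref{star}, $H$ is a triangle, since a star has only one hub.

This holds for every small $\delta$, so $u_3=k-o(\theta)$ if $s\ge3$. If $u_3<k$, moving an edge of the triangle to a nonedge at hub $3$ increases the weight, by \eqref{heavy}. Therefore $F_-=\mathcal S^\triangle_{h,g}$.

From now on $u_2=k-o(\theta)$. If $u_2=k$, then $F_-=\mathcal S_{h,g}$. So assume $u_2<k$.

\emph{Step 2: $u_2-u_1\le1$.}
Suppose that $d=u_2-u_1\ge2$, and let $q$ hubs have $u_i=u_2$. There are $u_1$ vertices of deficiency $0$, there are $d$ of deficiency $1$, and there is at least one of deficiency $q+1$.

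If $u_1<q$, an edge between hub $1$ and $I$ has weight at most $1+\sigma+o(1)$. By \eqref{heavy}, it is lighter than a nonedge at hub $2$, which is impossible. If $u_1\ge q$ and $d>q$, Lemma~\ref{three} applies to these three classes with the changes $q,-(q+1),1$.

If $d\le q$, choose $v$ of deficiency $1$. Delete its edges to the hubs $2,\dots,d$, and join the other $d-1$ vertices of deficiency $1$ to hub $1$. By \eqref{diff}, $x_2-x_1\le d/\theta$. So \eqref{ex} with $X=\{v\}$ gives $(a^2-o(1))(d-1)\le2d$, which is false.

All hubs now have $u_i=k-o(\theta)$ and entry $a+o(1)$.

\emph{Step 3: at most one vertex has deficiency strictly between $0$ and $s$.}
Suppose otherwise. Let $v$ have the least positive deficiency $q$. Let $Y<s$ be the least positive deficiency among the other vertices, and let $U$ be the set of other vertices with deficiency $Y$. Put $w=|U|=o(\theta)$, and let $x_U$ be the common entry on $U$. By Step 2, $Y\ge2$. By \eqref{diff},
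\[
x_{Y+1}-x_1\le\frac{w+1}\theta,\qquad x_v-x_U=(a+o(1))\frac{Y-q}\theta,\qquad 1-x_U=(a+o(1))\frac Y\theta .
\]
Put $t=\min\{q,w\}$. Join $v$ to the hubs $1,\dots,t$, which have equal entries, and delete the edges between hub $Y+1$ and $t$ vertices of $U$. Let $X$ consist of $v$ and these $t$ vertices. Then \eqref{ex}, multiplied by $\theta/t$, gives
\[
(a^2-o(1))\bigl(2(Y-q)+t+1\bigr)\le2(w+1).
\]
This fails if $t=w$. Hence $t=q$, and
\begin{equation}\label{wide}
w+1\ge(1-o(1))\,a^2(Y+1)/2 .
\end{equation}
In particular $Y=o(\theta)$ and $x_U=1-o(1)$.

Now put $i=\min\{Y-1,4\}$. Join the hubs $Y-i+1,\dots,Y$ to all of $U$, and delete $iw$ edges between hub $1$ and vertices of deficiency $0$. Let $X$ contain all $O(w)$ vertices involved. We have
\begin{gather*}
z^\top Ez\ge-(2+o(1))\,iwa^2Y/\theta,\\
\sum_{v'\in X}(Ez)_{v'}^2=(1+o(1))(i^2w^2+iw^2+i^2wa^2+iwa^2).
\end{gather*}
So \eqref{ex} gives $(i+1)(w+a^2)\le(2+o(1))a^2Y$. But \eqref{wide} and $a^2>5$ give $w+a^2\ge(1-o(1))a^2(Y+2.6)/2$. Whether $i+1=Y$ or $i+1=5$, the left side is at least $(2.3-o(1))a^2Y$, a contradiction.

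\emph{Step 4: the number of hubs.}
Suppose that there are at least $u_1$ nonedges between $I$ and the hubs $2,\dots,s$. Move all $u_1$ edges between hub $1$ and $I$ to such pairs. For $X=\{1\}$, the left side of \eqref{ex} is at least
\[
u_1\bigl(2a(1-\sigma a)-2a+\kappa-o(1)\bigr)=u_1\bigl(\kappa-2\sigma a^2-o(1)\bigr).
\]
This is positive by \eqref{sigma}. Hence there are fewer than $u_1$ such nonedges, that is, $g>\binom{s-1}2+(s-1)(h-s+1)$. Together with Step 3, this gives $F_-=\mathcal B_{h,g}$.
\end{proof}

\section{The sparse range}\label{sparse}

Let $G$ be a minimizer with $m\le\lfloor n^2/4\rfloor$. Put $\beta=-\lambda(G)$ and $m=t(n-t)+e$, with $t$ as in Theorem~\ref{main}. Since $2\beta^2\le\rho(G)^2+\beta^2\le2m$, we have $\beta^2\le m$, with equality only for a complete bipartite graph. This settles $e=0$.

Otherwise $1\le e<n-2t-1$. Add to $K_{t,n-t-1}$ a vertex adjacent to $t+e$ vertices of the part of size $n-t-1$. Applying the biadjacency matrix of this graph to the all-ones vector gives
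\begin{equation}\label{rowfill}
\beta^2\ge t(n-t-1)+\frac{(t+e)^2}{n-t-1}\ge m-\frac n4 .
\end{equation}

\subsection{Nonbipartite minimizers}

\begin{Prop}\label{nonbip}
If $G$ is not bipartite, then it is $K_{t,n-t}$ with a star inserted in the larger part.
\end{Prop}
\begin{proof}
By Lemma~\ref{join}, $G=H_1\vee H_2$, where an eigenvector $z$ is nonnegative on one factor and nonpositive on the other. Let $t'=|V(H_1)|\le n/2$. Then $t'\le t$. Edges inside the factors have nonnegative weight, so $\beta^2\le t'(n-t')$.

Use $r^2/q\ge2r-q$ in \eqref{rowfill}. It gives $\beta^2\ge(t-1)(n-t+1)+2e+2$, so $t'=t$. Now $\beta^2\le t(n-t)$ and \eqref{rowfill} give $(t+e)^2\le t(n-t-1)\le\beta^2$. Thus $e<\beta$, and Lemma~\ref{neg} applies to both factors.

Let $H_i$ have $e_i$ edges, so that $e_1+e_2=e$. By \eqref{var}, a join of two such graphs has $\lambda\le-\beta$ exactly when $\alpha_{H_1}\alpha_{H_2}\ge1$, and $\lambda<-\beta$ when this inequality is strict. We have $L\le1$, and $L(d)/d$ is decreasing, so $L(e)\le L(e_1)+L(e_2)$. Hence
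\begin{multline*}
t(n-t-L(e))-(t-L(e_1))(n-t-L(e_2))\\
=t\bigl[L(e_1)+L(e_2)-L(e)\bigr]+(n-2t-L(e_2))L(e_1)
\end{multline*}
is nonnegative, and it is positive if $e_1>0$. By Lemma~\ref{neg}, placing all $e$ edges as a star in the larger part strictly increases $\alpha_{H_1}\alpha_{H_2}$, unless $G$ already has this form.
\end{proof}

\subsection{Bipartite minimizers}

Now let $G$ be bipartite and not complete bipartite, and write $\rho=\beta$. By~\cite{B2}, $G$ is double nested. Call the vertices of its two parts \emph{rows} and \emph{columns}, ordered by nonincreasing degrees $r_i$ and $c_j$. The first row and first column of the biadjacency matrix $B$ are full. All exchanges below keep the graph connected and bipartite.

Let $x,y$ be the positive unit singular vectors for $\rho$. By \eqref{rowfill},
\begin{equation}\label{loss}
\Lambda:=m-\rho^2=\sum_{i,j}(B_{ij}-\rho x_iy_j)^2\le n/4 .
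\end{equation}
All pendant vertices have the same neighbour, since a pendant vertex could otherwise be moved to a vertex whose entry is at least as large.

\begin{Prop}\label{thick}
If $m/n\to\infty$, then eventually $G$ is elementary.
\end{Prop}
\begin{proof}
By the Cauchy--Binet formula, the number of nonsingular $2\times2$ submatrices of $B$ is the second elementary symmetric function of its squared singular values. It is therefore at most $m\Lambda$. Each contains at most three ones, so some edge $ij$ lies in at most $3\Lambda$ of them. The submatrix on rows $i,i'$ and columns $j,j'$ is singular exactly when $B_{i'j'}=B_{i'j}B_{ij'}$. Thus $B$ differs in $O(n)=o(m)$ entries from a leading all-ones block of size $p\times q$. We may assume $p\le q$. Then $pq=(1+o(1))\rho^2$ and $p\to\infty$.

Put $\xi=\sqrt p\,x$ and $\eta=\sqrt q\,y$. Then $\xi_i$ is $(1+o(1))/q$ times the sum of $\eta$ over the neighbours of $i$, and symmetrically for $\eta_j$. The singular vectors are within $o(1)$ of those of the block, so $\sum_{j\le q}|\eta_j-1|=o(q)$. Also $\sum_{j>q}\eta_j=O(n/p)\xi_1=o(q)\xi_1$. These estimates and their transposes give
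\[
\xi_i=\min\{r_i/q,1\}+o(1),\qquad\eta_j=\min\{c_j/p,1\}+o(1).
\]
Let the \emph{capacity} $N_v$ be $p$ for a column and $q$ for a row. In the new scale, for $|X|=o(\rho)$, inequality \eqref{ex} reads
\begin{equation}\label{exb}
2\sum_{i,j}E_{ij}\xi_i\eta_j+(1+o(1))\sum_{v\in X}\frac{\Delta_v^2}{N_v}\le0 ,
\end{equation}
where $\Delta_v$ is the change in the sum of the entries over the neighbours of $v$.

Let $\alpha\in[0,1]$ be the limit of the largest weight $\xi_i\eta_j$ of a nonedge. Every edge outside the first row and column is at least as heavy as every nonedge. Suppose that $2\le c_j\le(1-\delta)p$ for a fixed $\delta>0$. Then rows $c_j$ and $c_j+1$ have entries $1+o(1)$, so $\eta_j=\alpha+o(1)$. The same holds for rows. Thus every nonpendant vertex has entry $\alpha+o(1)$ or $1+o(1)$.

If $\alpha<1$, the vertices of the second kind induce a complete bipartite graph. It then suffices to exclude two nonpendant vertices $u,v$ of the first kind.

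\emph{Suppose that $0<\alpha<1$.}
Let $N_u\le N_v$, and fix a small $\delta>0$. Move $\lfloor\delta N_u\rfloor$ edges from $v$ to $u$, using only other endpoints with entries $1+o(1)$. For $X=\{u\}$, the left side of \eqref{exb} is $(\delta^2+o(1))N_u$, a contradiction.

\emph{Suppose that $\alpha=0$.}
Let $u,v$ have degrees $d,d'\ge2$. Their entries are $(1+o(1))d/N_u$ and $(1+o(1))d'/N_v$. Move $k=\min\{d'-1,\lfloor N_u/2\rfloor\}$ edges from $v$ to $u$ in the same way. With $X=\{u,v\}$ we get
\[
(2d+k)/N_u\le(1+o(1))(2d'-k)/N_v .
\]
The right side is $o(1)$, so $k=d'-1$. Multiplying by the inequality with $u,v$ interchanged gives
\[
(2d+d'-1)(2d'+d-1)\le(1+o(1))(d+1)(d'+1).
\]
This is false, since the left side is at least $(d+d'+1)^2\ge2(d+1)(d'+1)$.

\emph{Suppose that $\alpha=1$.}
Let $D$ be the Ferrers diagram of nonedges between nonpendant rows and columns, and put $N=|D|$. Its row lengths $\bar r_i$ are $o(q)$ and its column lengths $\bar c_j$ are $o(p)$. Let $\bar r$ and $\bar c$ be the largest of each, and let column $v$ have length $\bar c$. If $\bar r\le1$ or $\bar c\le1$, then $G$ is elementary. So assume $\bar r,\bar c\ge2$.

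If $N-\bar c\ge\delta p$ for a small fixed $\delta$, move $\lfloor\delta p\rfloor$ edges from $v$ to cells of $D$ outside $v$. This contradicts \eqref{exb} for $X=\{v\}$. Hence $N=o(p)$.

Now add all $N-\bar c$ cells of $D$ outside $v$. Delete as many edges between $v$ and rows that avoid $D$, other than the first row. Apart from the first row and column, the entries of nonpendant rows and columns fall short of two common values by $(1+o(1))\bar r_i/q$ and $(1+o(1))\bar c_j/p$. Taking all vertices involved as $X$, inequality \eqref{exb} becomes
\[
\frac{N^2-\sum\bar c_j^{\,2}}p-\frac{\sum\bar r_i^{\,2}-N}q\le o\Bigl(\frac{(N-\bar c)N}p\Bigr).
\]
The first numerator counts ordered pairs of cells in different columns, and it is at least $(N-\bar c)N$. The second counts those among them that share a row. Hence $p/q\to1$, and only $o((N-\bar c)N)$ ordered pairs share neither a row nor a column.

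As $p/q\to1$, the argument also applies to the transpose, so we may assume $\bar c\ge\bar r$. But then each of the $N-\bar c$ cells outside $v$ shares no line with at least $\max\{\bar c-1,N-2\bar c\}\ge N/6$ cells. This is a contradiction.
\end{proof}

\begin{Prop}\label{thin}
If $m/n\to\mu<\infty$, then eventually $G$ is elementary.
\end{Prop}
\begin{proof}
Let $K=\lceil n^{1/4}\rceil$. At most $K^2$ edges have both ends of degree at most $K$. After transposing if necessary, the rows of degree at most $K$ therefore carry at most $(m+K^2)/2\le(2/3+o(1))\rho^2$ edges, by \eqref{loss}. There are at most $m/K$ other rows. Hence
\[
\rho^2y_1=\rho\sum_ix_i\le(2/3+o(1))\rho^2y_1+\rho\sqrt{m/K},
\]
and $y_1=o(1)$. If also $x_1=o(1)$, then $\rho x_iy_j=o(1)$ on every edge with an end of bounded degree. For a suitable bound there are at least $n/3$ such edges, contrary to \eqref{loss}. So $x_1$ is bounded away from zero.

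Suppose that the last row has bounded degree $r$ and that there are more than $r$ rows. Turn it into a column adjacent to the first $r$ rows. The sum over its neighbours grows from $o(1)$ to at least $x_1$, contrary to \eqref{ex}. Consequently there are $o(n)$ rows, and none of them is pendant.

Let $w_k$ be the limiting proportion of columns of degree $k$. Then $\sum w_k=1$ and $\sum kw_k\le\mu$. By Lemma~\ref{three}, at most two of the $w_k$ are positive. Let $T$ be the largest index with $w_T>0$. Rows after the first $T$ have degree $o(n)$, and hence entries $o(1)$. The $o(n)$ columns of degree above $T$ contribute $o(1)$ to each $x_i$, by the Cauchy--Schwarz inequality. Thus $(x_1,\dots,x_T)$ converges to a positive eigenvector of $\sum w_kJ_k$, where $J_k$ is the leading $k\times k$ all-ones block. The eigenvalue is $\lambda_*=\lim\rho^2/n$.

Every finitely supported distribution of mean $\mu$ is the limit for some connected bipartite graphs of order $n$ and size $m$ with boundedly many rows. Raising degrees strictly increases $\lambda_*$. So $w$ has mean $\mu$ and maximizes $\lambda_*$ among these distributions. For a point mass $\lambda_*=\mu$. For support $\{k,T\}$ with $k<\mu<T$, we have $\lambda_*\ge\mu/2$ and
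\[
\lambda_*(\mu-\lambda_*)=\frac{k(\mu-k)(T-\mu)}{T-k}.
\]
The right side is positive, strictly increasing in $T$, and strictly concave in $k$. Therefore the support of $w$ is contained in $\{1,T\}$ or equals $\{T-1,T\}$.

\emph{Suppose that there are exactly $T$ rows.}
In the first case $x_2,\dots,x_T$ have a common positive limit. Thus $(x_1+\dots+x_k)^2$ is eventually strictly convex in $k$. If two columns had degrees $2\le k\le k'<T$, changing them to $k-1$ and $k'+1$ would contradict \eqref{ex}. In the second case, Lemma~\ref{three} excludes a column of degree $k<T-1$: use the changes $1,-(T-k),T-1-k$ at the degrees $k,T-1,T$. Either way $G$ is elementary.

\emph{Suppose that there are more than $T$ rows.}
Since $w$ has mean $\mu$, the extra rows carry $N=o(n)$ edges. From $\rho y_1\le\sqrt T+Ny_1/\rho$ we get $\rho y_1=O(1)$ and $\sum_{i>T}x_i=o(1)$. An edge in the last row has weight $o(1/\rho)$, while a nonedge in row $T$ would have weight at least $x_Tx_1/\rho$. So the first $T$ rows are full, and the $y_j$ are equal up to a factor $1+o(1)$.

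If two extra rows had degrees $d\ge d'\ge2$, move $d'-1$ edges from the second to the first. Then \eqref{ex} gives $2d+d'-1\le(1+o(1))(d'+1)$, which is false. So there is one extra row, and $G$ is elementary.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{profile}}

\begin{proof}[Proof of Theorem~\ref{main}]
If the theorem fails, there is a sequence of counterexamples with $n\to\infty$. If $m\le\lfloor n^2/4\rfloor$ along a subsequence, Propositions~\ref{nonbip}, \ref{thick} and~\ref{thin} give a contradiction.

Let $m>\lfloor n^2/4\rfloor$. The extremal graphs among all graphs are connected by Lemma~\ref{join}, so they are exactly the minimizers.

Suppose first that $f$ is constant. Rowlinson~\cite{Row} proved that, apart from isolated vertices, $\R_f$ is the unique graph with $f$ edges and maximum spectral radius. We have $\theta\le\rho(F)$. For $\mathcal C_{n,f}$ the largest eigenvalue of $A-J$ tends to $\rho(\R_f)$, as one sees by extending the Perron vector of $\R_f$ by a constant so that its sum is zero. There are finitely many competitors, so eventually $F=\mathcal C_{n,f}$. This is (ii) with $g=0$.

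If $f\to\infty$, then $F_+=\R_{f-g}$ by Corollary~\ref{plus}. The graph $F_-$ has one of the stated forms, by Proposition~\ref{verydense} when $\theta=o(n)$, and by Propositions~\ref{shape} and~\ref{hubs} when $n/\theta$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{profile}]
For $m\le\lfloor n^2/4\rfloor$ we have $m-n/4\le\lambda(G_n)^2\le m$. If $p=1/2$ and $m>\lfloor n^2/4\rfloor$, use \eqref{tests} and $\lambda(G_n)^2\le m$.

Let $1/2<p<1$. By \eqref{tests}, the lower limit of $-\lambda(G_n)/n$ is at least $\sqrt{(1-p)/2}$. Next consider the join of $jn$ independent vertices with the union of a clique of order $kn$ and $ln$ isolated vertices, rounding these numbers. It has $(2j(1-j)+k^2+o(1))n^2/2$ edges. Its quotient matrix shows that $-\lambda/n$ tends to the largest root of the stated cubic. Changing $o(n^2)$ edges changes each eigenvalue by $o(n)$, so the lower limit is also at least $\beta(p)$.

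Conversely, $n/\theta$ is bounded, so every subsequence has a further subsequence to which Proposition~\ref{shape} applies. In case (a), $\theta/n\to\sqrt{(1-p)/2}$. In case (b), $G_n$ differs in $o(n^2)$ edges from the join just described, with $(j,k,l)=(\gamma,\kappa,\sigma)/\nu$. Hence $\lim\theta/n\le\beta(p)$.
\end{proof}

\end{document}
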